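\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb R}
\newcommand\BZ{\mathbb Z}
\newcommand\BT{\mathbb T}
\newcommand\BG{\mathbb G}
\newcommand\cF{\mathscr F}
\newcommand\cH{\mathscr H}
\newcommand\cI{\mathscr I}
\newcommand\cL{\mathscr L}
\newcommand\cM{\mathscr M}
\newcommand\cP{\mathscr P}
\newcommand\cR{\mathscr R}
\newcommand\cU{\mathscr U}
\newcommand\fh{\mathfrak h^1}
\newcommand\fX{\mathfrak X}
\newcommand\bmo{\mathfrak{bmo}}
\newcommand\HR{H^1_{\cR}}
\newcommand\met{\mathsf g}
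\newcommand\e{\mathrm e}
\newcommand\ep{\varepsilon}
\newcommand\wrt{\,\mathrm d}

\begin{document}

\title[Riesz--Hardy spaces on manifolds]{Riesz--Hardy spaces on manifolds\\
with and without a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every complete Riemannian manifold with Ricci curvature bounded from below
and spectral gap, we prove that the Riesz--Hardy space is the space
$\fX^{1/2}(M)$ of Martini, Meda and Vallarino, and that it has no atomic
decomposition. The first fact was known for manifolds with positive injectivity
radius, the second only for rank one symmetric spaces. We show that the first
fact fails if the curvature bound is weakened to local doubling and a local
Poincar\'e inequality. We also construct a surface of bounded geometry, with
the doubling property and the Poincar\'e inequality at all scales, on which the
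Riesz transform does not characterise the atomic Hardy space. This answers a
question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of C.~Fefferman and E.M.~Stein \cite{FS}, rooted in work of Stein and
G.~Weiss \cite{SW}, says that an integrable function on $\BR^n$ has an
integrable heat maximal function exactly when its Riesz transforms are
integrable. These functions are also the $\ell^1$ sums of atoms (see
\cite{CW}), and D.~Goldberg \cite{Go} proved local versions of both facts. On a
complete Riemannian manifold $M$, with nonnegative Laplace--Beltrami operator
$\cL$ and Riesz transform $\cR=\nabla\cL^{-1/2}$, one is thus led to the
\emph{Riesz--Hardy space}
\begin{equation}\label{f: HR}
\HR(M):=\{f\in L^1(M): |\cR f|\in L^1(M)\}.
\end{equation}
We ask under which geometric conditions this space can be identified, and
whether it can be described by atoms.

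\medskip

On doubling manifolds, under mild conditions, the atomic and the heat maximal
Hardy spaces coincide and are contained in $\HR(M)$ \cite{AMR,HLMMY}.
A.~Martini, S.~Meda and M.~Vallarino \cite[Section~1]{MaMV} recorded as open the
question whether the inclusion can be proper. It is raised again, for doubling
manifolds of bounded geometry, in their paper with G.~Veronelli
\cite[Section~1]{MaMVV}. Equality holds in the analogous problem on stratified
groups \cite{CG}, and it fails in several nondoubling settings
\cite{MaMVV,SV,BL}. By contrast, the weak type $(1,1)$ estimate for $\cR$ is now
known on every complete noncompact manifold \cite{CJLL}.

The starting point of our work is the nondoubling theory of \cite{MaMV}, which
follows work of D.~Celotto and Meda on graphs \cite{CM}. There $M$ has Ricci
curvature bounded from below, positive injectivity radius and spectral gap, and
$\fX^\gamma(M)$ is the image of the Goldberg type space $\fh(M)$ under
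$\cU^\gamma$, where $\cU=\cL(\cI+\cL)^{-1}$. Two main results are proved. The
first is that $\fX^{1/2}(M)=\HR(M)\cap\fh(M)$. The second is that, on symmetric
spaces of the noncompact type and rank one, compactly supported functions are
not dense in $\fX^\gamma(M)$ unless $\gamma$ is an integer. Meda and Veronelli
\cite{MVe} then characterised $\fh(M)$ by the local Riesz transform, again
assuming positive injectivity radius. This was used in \cite{MaMVV} to show that
\begin{equation}\label{f: main}
\HR(M)=\fX^{1/2}(M)
\end{equation}
under the three assumptions of \cite{MaMV}. The lack of atoms remained confined
to rank one symmetric spaces.

\medskip

We first remove the assumption on the injectivity radius. A lower Ricci bound
alone gives the Riesz characterisation of $\fh(M)$ (Theorem~\ref{t: local}), and
together with a spectral gap it gives \eqref{f: main} (Theorem~\ref{t: global}).
The spectral gap is necessary for the corresponding norm estimate
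(Remark~\ref{r: gap}).

Next we show that the lack of atoms occurs on \emph{all} these manifolds. For
every noninteger $\gamma>0$ we identify the closure of the compactly supported
elements of $\fX^\gamma(M)$: it consists of those $f$ for which $\cU^{-\gamma}f$
annihilates all bounded harmonic functions (Theorem~\ref{t: no atoms}). The
Paley--Wiener argument of \cite{MaMV} is replaced by a sharp lower bound for the
mass of $f$ outside large balls.

One would like to go further, and assume only local doubling and a local
Poincar\'e inequality in place of the Ricci bound, since these suffice to
construct $\fX^\gamma(M)$. We prove that \eqref{f: main} is false in this
generality. The same construction answers the question about doubling
manifolds: the inclusion can be proper, even on a surface of bounded geometry
whose heat kernel satisfies two-sided Gaussian estimates
(Theorem~\ref{t: counter}).

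Several of our tools are borrowed. The proof of Theorem~\ref{t: local} adapts
the duality argument of \cite{FS}, with an exponential weight as in Uchiyama's
lemma on Carleson measures. It uses Bochner's formula, as does \cite{MVe}, but
no maximal functions and no lower bound on the volume of balls. Our surface is
a smooth version of the spaces of T.~Laakso \cite{La}. The use of Riesz products
built from a real eigenvector goes back to S.~Janson's work on martingale
transforms \cite{Ja}. The new point is that branching creates \emph{approximate}
real eigenvectors for the Riesz transform, and that these are enough.

\medskip

The letters $C$ and $c$ stand for positive constants that may change from one
occurrence to the next, and $A\asymp B$ means that $cB\le A\le CB$.

\section{Background on local Hardy spaces and heat kernels}

Let $M$ be a complete connected noncompact Riemannian manifold of dimension $n$,
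with distance $d$ and measure $\mu$. We denote by $b$ the bottom of the $L^2$
spectrum of $\cL$, and by $h_t$ the kernel of $\cH_t:=\e^{-t\cL}$. Functions are
real valued, $\langle f,g\rangle=\int fg\wrt\mu$, and $f_B$ is the mean of $f$
on $B$. We say that $M$ is \emph{doubling}, respectively satisfies the
\emph{Poincar\'e inequality}, if
\[
\mu(2B)\le C\mu(B),\qquad\text{respectively}\qquad
\int_B|f-f_B|^2\wrt\mu\le Cr_B^2\int_B|\nabla f|^2\wrt\mu,
\]
for all balls $B$, where $r_B$ is the radius of $B$. The \emph{local} versions
require this for $r_B\le s$, for every $s$, with $C$ depending on $s$.

\begin{definition}
Suppose that $M$ is locally doubling. An \emph{atom} is a function $a$ supported
in a ball $B$ with $r_B\le1$, such that $\|a\|_2\le\mu(B)^{-1/2}$, and such that
$\int a\wrt\mu=0$ if $r_B<1$. The Banach space $\fh(M)$ consists of the sums
$\sum\lambda_ja_j$ of atoms with $\sum|\lambda_j|<\infty$. The norm is the
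infimum of $\sum|\lambda_j|$ over all such representations.
\end{definition}

Clearly $C_c^\infty(M)$ is dense in $\fh(M)$. If $\{B_j\}$ is a cover of $M$ by
unit balls with bounded overlap, then
\begin{equation}\label{f: cover}
\|f\|_{\fh}\le\sum_j\mu(B_j)^{1/2}\|f\|_{L^2(B_j)}.
\end{equation}
Meda and S.~Volpi \cite{MVo} proved, with no assumption on the injectivity
radius, that the dual of $\fh(M)$ is the space $\bmo(M)$ with norm
\[
\|g\|_{\bmo}=\sup_{r_B\le1}\big[(|g-g_B|^2)_B\big]^{1/2}
+\sup_{r_B=1}\big[(g^2)_B\big]^{1/2}.
\]
Truncation does not increase this norm. Hence
\begin{equation}\label{f: dual}
\|f\|_{\fh}\le C\sup\{|\langle f,g\rangle|: g\in L^\infty(M),\
\|g\|_{\bmo}\le1\}\qquad\forall f\in\fh(M).
\end{equation}

In Sections~\ref{s: local}--\ref{s: global}, unless otherwise stated, we assume
that
\[
\mathrm{Ric}\ge-K\qquad\text{for some }K\ge0.
\]
This has the following classical consequences.
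\begin{enumerate}
\item[(a)] (Bishop--Gromov) $\mu(B_R(x))\le C(R/r)^n\e^{CR}\mu(B_r(x))$ for
$0<r\le R$, and $\mu(B_{R+2}(x))\le C\mu(B_R(x))$ for $R\ge1$.
\item[(b)] (\cite{LY}) For $0<t\le1$,
\[
h_t(x,y)+\sqrt t\,|\nabla_xh_t(x,y)|+\sqrt t\,|\nabla_yh_t(x,y)|
\le\frac{C\,\e^{-cd(x,y)^2/t}}{\mu(B_{\sqrt t}(y))}.
\]
Moreover, bounded solutions of the heat equation are determined by their initial
data. Thus the space $\cH^\infty(M)$ of bounded harmonic functions consists of
the bounded functions fixed by every $\cH_t$.
\item[(c)] (\cite{Ba}) $|\nabla\cH_tu|\le\e^{Kt}\cH_t|\nabla u|$ for $u$ in
$C_c^\infty(M)$, hence, by density, for $u$ in $W^{1,1}(M)$.
\item[(d)] (\cite[Ch.~I, Theorem~4.2]{SY}) There is a smooth proper function
with bounded gradient and Laplacian. Hence there are $\chi_j$ in $C_c^\infty(M)$
with $0\le\chi_j\le1$, $\chi_j\to1$ pointwise and $\|\cL\chi_j\|_\infty\to0$.
\item[(e)] (\cite{Bu}) If $b>0$, then the Cheeger constant of $M$ is positive,
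that is, $\|u\|_1\le C\|\nabla u\|_1$ for all $u$ in $W^{1,1}(M)$.
\end{enumerate}
By (a) and (b), for $0<t\le1$,
\begin{equation}\label{f: weighted}
\int_M\big[h_t+\sqrt t\,|\nabla_xh_t|+\sqrt t\,|\nabla_yh_t|\big](x,y)\,
\e^{d(x,y)/\sqrt t}\wrt\mu(x)\le C.
\end{equation}
The semigroup property then gives, for all $t>0$,
\begin{equation}\label{f: all t}
\|\nabla\cH_tf\|_1\le C\max(t^{-1/2},1)\|f\|_1,\qquad
\int_Mh_t(x,y)\,\e^{d(x,y)}\wrt\mu(x)\le C\e^{Ct}.
\end{equation}
Also, $\sum_j\mu(B_j)\sup_{B_j}h_t(\cdot,y)$ is bounded in $y$ for each
$t\le1$. By \eqref{f: cover}, every $\cH_t$ with $t>0$ is therefore bounded from
$L^1(M)$ to $\fh(M)$.

If $m$ is the Laplace transform of a finite measure $\nu$ on $[0,\infty)$, then
$m(\cL)=\int\cH_s\wrt\nu(s)$ is bounded on $L^1(M)$. For $\tau,\gamma>0$ this
applies to $(\tau+\cL)^{-\gamma}$ and to
$\cU^\gamma=\sum_{j\ge0}(-1)^j\binom\gamma j(\cI+\cL)^{-j}$.

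\section{The local Riesz transform on $\fh(M)$}\label{s: local}

For $\tau>0$ and $f$ in $L^1(M)$ we set $\cR_\tau f:=\nabla(\tau+\cL)^{-1/2}f$,
in the sense of distributions, and
\[
\|f\|_{(\tau)}:=\|f\|_1+\|\cR_\tau f\|_1 .
\]
The next result was proved in \cite[Theorem~7.9]{MVe} and
\cite[Section~2]{MaMVV} for manifolds with positive injectivity radius.

\begin{theorem}\label{t: local}
Suppose that $\mathrm{Ric}\ge-K$ and $\tau>0$. An integrable function $f$ is in
$\fh(M)$ if and only if $|\cR_\tau f|$ is integrable, and
$\|f\|_{\fh}\asymp\|f\|_{(\tau)}$.
\end{theorem}

By \eqref{f: all t} and the formula
\begin{equation}\label{f: Rtau}
\cR_\tau=\pi^{-1/2}\int_0^\infty s^{-1/2}\e^{-\tau s}\,\nabla\cH_s\wrt s,
\end{equation}
the difference $\cR_\tau-\cR_{\tau'}$ is bounded on $L^1$ for all
$\tau,\tau'>0$. So we may fix $\tau:=2NK+1$, where $N:=n+2$. We shall use the
Poisson semigroup
\begin{equation}\label{f: Poisson}
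\cP_t:=\e^{-t\sqrt{\tau+\cL}}
=\frac t{2\sqrt\pi}\int_0^\infty s^{-3/2}\e^{-t^2/(4s)}\e^{-\tau s}\cH_s\wrt s.
\end{equation}

\begin{lemma}\label{l: variance}
If $g$ is bounded, then $0\le\cP_t(g^2)-(\cP_tg)^2\le C\|g\|_{\bmo}^2$ for all
$t>0$.
\end{lemma}

\begin{proof}
The lower bound is the Cauchy--Schwarz inequality. Assume that $\|g\|_{\bmo}=1$,
fix $x$ and $t$, and let $\alpha$ be the mean of $g$ on $B_r(x)$, where
$r=\min(t,1)$. By comparing means on concentric balls, and covering large balls
with unit balls, we get $|\alpha|\le C(1+|\log r|)$ and
\[
(|g-\alpha|^2)_{B_R(x)}\le C\big(1+|\log(\min(R,1)/r)|\big)^2\qquad\forall R>0.
\]
We sum over dyadic annuli, using (a) and (b), and find that
$\cH_s(|g-\alpha|^2)(x)\le C(1+|\log(s/r^2)|)^2$ for $s\le1$. For $s\ge1$ we have
$\cH_s(g^2)\le\|\cH_1(g^2)\|_\infty\le C$. In both cases
\[
\cH_s(|g-\alpha|^2)(x)\le C\big(1+|\log(s/t^2)|\big)^2,
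\]
so $\cP_t(|g-\alpha|^2)(x)\le C$ by \eqref{f: Poisson}. Finally, at the point $x$,
\[
\cP_t(g^2)-(\cP_tg)^2\le\cP_t(g^2)-2\alpha\cP_tg+\alpha^2
=\cP_t(|g-\alpha|^2)+\alpha^2(1-\e^{-t\sqrt\tau})\le C.\qedhere
\]
\end{proof}

\begin{proposition}\label{p: pairing}
If $f$ is integrable and $g$ is bounded, then
$|\langle f,g\rangle|\le C\|f\|_{(\tau)}\|g\|_{\bmo}$.
\end{proposition}

\begin{proof}
We may assume that $u:=(\tau+\cL)^{-1/2}f$ is in $W^{1,1}(M)$. On
$M\times(0,\infty)$ set
\[
U:=\cP_tu,\qquad G:=\cP_tg,\qquad\Theta:=\cP_t(g^2)-G^2.
\]
By Lemma~\ref{l: variance}, it suffices to prove that
$|\langle f,g\rangle|\le C\|f\|_{(\tau)}$ when $0\le\Theta\le1$. Write $D$ for
the full gradient and $\Delta=\partial_t^2-\cL$. Then $\Delta U=\tau U$,
$\Delta G=\tau G$, and
\begin{equation}\label{f: Theta}
\Delta\Theta=\tau\Theta-\tau G^2-2|DG|^2\le\tau-2(\partial_tG)^2.
\end{equation}

The complex valued function $U\e^{i\sqrt\tau s}$ is harmonic on the
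$N$-dimensional manifold $M\times(0,\infty)\times\BR$. Let $\Phi$ and $\Psi$ be
the Hilbert--Schmidt norms of its gradient and of its Hessian. They do not depend
on $s$, and
\[
\Phi^2=|DU|^2+\tau U^2,\qquad\Psi^2\ge\tau\Phi^2,\qquad\Psi\ge|\partial_t^2U|.
\]
Bochner's formula gives $\frac12\Delta\Phi^2\ge\Psi^2-K\Phi^2$. A traceless
symmetric $N\times N$ matrix $A$ satisfies $|Av|^2\le(1-1/N)|A|^2|v|^2$. We apply
this to the Hessians of the real and imaginary parts. For
$\Phi_\ep:=(\Phi^2+\ep^2)^{1/2}$ we obtain $|D\Phi_\ep|^2\le(1-1/N)\Psi^2$, and
therefore
\begin{equation}\label{f: Bochner}
\Phi_\ep\Delta\Phi_\ep\ge\Psi^2/N-K\Phi^2\ge\Psi^2/(2N).
\end{equation}
Since $\tau\Phi_\ep\le\Psi^2/\Phi_\ep+\tau\ep$, it follows from \eqref{f: Theta}
and \eqref{f: Bochner} that
\begin{align*}
\e^\Theta\Delta(\Phi_\ep\e^{-\Theta})
&=\Delta\Phi_\ep-2D\Phi_\ep\cdot D\Theta+\Phi_\ep|D\Theta|^2-\Phi_\ep\Delta\Theta\\
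&\ge-|D\Phi_\ep|^2/\Phi_\ep-\tau\Phi_\ep+2\Phi_\ep(\partial_tG)^2\\
&\ge-2\Psi^2/\Phi_\ep-\tau\ep+2\Phi_\ep(\partial_tG)^2.
\end{align*}
Thus
\[
\Delta\big[\Phi_\ep(\e^{-\Theta}+6N)\big]
\ge\Psi^2/\Phi_\ep+2\e^{-1}\Phi_\ep(\partial_tG)^2-\tau\ep
\ge|\partial_t^2U\,\partial_tG|-\tau\ep.
\]
Letting $\ep\to0$, we see that $W:=\Phi(\e^{-\Theta}+6N)$ satisfies
$\Delta W\ge|\partial_t^2U\,\partial_tG|$ in the sense of distributions.

Now $\partial_tU=-\cP_tf$. Moreover $\|\nabla\cP_tu\|_1\le\|\nabla u\|_1$, by (c)
and \eqref{f: Poisson}, because $\tau\ge K$. Hence
$w(t):=\int_MW(\cdot,t)\wrt\mu\le C\|f\|_{(\tau)}$ for all $t$. We test the
inequality for $\Delta W$ against $\chi_j(x)\varphi(t)$, with $\varphi\ge0$ and
$\chi_j$ as in (d), and let $j\to\infty$. This gives
$w''\ge\int_M|\partial_t^2U\,\partial_tG|\wrt\mu$ in the sense of distributions.
A bounded nonnegative convex function on $(0,\infty)$ satisfies
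$\int tw''\le\sup w$, so
\[
\int_0^\infty\!\!\int_Mt\,|\partial_t^2U\,\partial_tG|\wrt\mu\wrt t
\le C\|f\|_{(\tau)}.
\]
To conclude, let $k(t):=\langle\cP_{2t}f,g\rangle$. Then
$k''=-4\int_M\partial_t^2U\,\partial_tG\wrt\mu$, and both $k$ and $k'$ vanish at
infinity. Hence
$|\langle f,g\rangle|=|k(0^+)|\le\int_0^\infty t|k''|\wrt t\le C\|f\|_{(\tau)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: local}]
The boundedness of $\cR_\tau$ from $\fh(M)$ to $L^1$ is due to E.~Russ \cite{Ru}
(see also \cite{MVo}); we recall the argument. Let $a$ be an atom on a ball $B$
of radius $r$. Since $\cR_\tau$ is a contraction on $L^2$, we have
$\|\cR_\tau a\|_{L^1(2B)}\le C$. By \eqref{f: weighted},
$\|\nabla\cH_sa\|_{L^1(M\setminus2B)}\le Cs^{-1/2}\e^{-r/\sqrt s}$ if $s\le r^2$.
If $r^2<s\le1$, then $a$ has mean zero, so $\|\cH_{s/2}a\|_1\le Cr/\sqrt s$ and
$\|\nabla\cH_sa\|_1\le Cr/s$. If $s>1$, then $\|\nabla\cH_sa\|_1\le C$. Now
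\eqref{f: Rtau} gives $\|\cR_\tau a\|_1\le C$. As $\cR_\tau$ is continuous from
$L^1(M)$ to distributions, $\|f\|_{(\tau)}\le C\|f\|_{\fh}$.

Conversely, suppose that $\|f\|_{(\tau)}<\infty$. By (c), the operators $\cH_t$,
$t\le1$, are uniformly bounded on $W^{1,1}(M)$. For $u$ in $C_c^\infty(M)$ we
have $\|\nabla(\cH_tu-u)\|_1\le t\e^{Kt}\|\nabla\cL u\|_1$, so they are also
strongly continuous there. Hence $\|\cH_tf-f\|_{(\tau)}\to0$ as $t\to0$. The
functions $\cH_tf$ belong to $\fh(M)$. On this space
$\|\cdot\|_{\fh}\le C\|\cdot\|_{(\tau)}$, by \eqref{f: dual} and
Proposition~\ref{p: pairing}. Thus $\cH_tf$ converges in $\fh(M)$, necessarily to
$f$, and $\|f\|_{\fh}\le C\|f\|_{(\tau)}$.
\end{proof}

The last paragraph, together with the boundedness of $\cH_1$ from $L^1(M)$ to
$\fh(M)$, also recovers \cite[Theorem~3.1(i)]{MaMV}.

\begin{corollary}\label{c: semigroup}
$\{\cH_t\}$ is a uniformly bounded $C_0$ semigroup on $\fh(M)$. In particular,
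$(\cI+\cL)^{-\gamma}$ and $\cU^\gamma$ are bounded on $\fh(M)$ for all $\gamma>0$.
\end{corollary}

\section{The spaces $\fX^\gamma(M)$}\label{s: X}

In this section $\mathrm{Ric}\ge-K$ and $b>0$. We fix a point $o$ and write $B_R$
for $B_R(o)$.

\subsection{Definition and first properties}
Let $\cH^\infty(M)^\perp$ be the space of all $g$ in $\fh(M)$ with
$\langle g,H\rangle=0$ for every $H$ in $\cH^\infty(M)$. It is a proper closed
subspace of $\fh(M)$, because constants are harmonic.

\begin{lemma}\label{l: range}
For every $\gamma>0$ the following hold:
\begin{enumerate}
\item[(i)] $\cU^\gamma$ is injective on $L^1(M)$;
\item[(ii)] the closure of $\cU^\gamma[\fh(M)]$ in $\fh(M)$ is
$\cH^\infty(M)^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $J:=(\cI+\cL)^{-1}=\cI-\cU$ is power bounded on $L^1(M)$ and on
$\fh(M)$. If a vector or a functional is killed by $\cU^\gamma$, then it is
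killed by an integer power of $\cI-J$. Its orbit under $J$ is then a bounded
polynomial sequence. So it is fixed by $J$, and hence by every $\cH_t$.

Since $b>0$, we have $\cH_tg\to0$ in $L^1_{\mathrm{loc}}$ as $t\to\infty$ for $g$
in $L^1\cap L^2$, and by density for $g$ in $L^1$. This proves (i).

A functional on $\fh(M)$ that is fixed by $\cH_1$ is bounded for the $L^1$ norm.
Therefore every functional that annihilates $\cU^\gamma[\fh(M)]$ is given by an
element of $\cH^\infty(M)$. Conversely, if $H$ is in $\cH^\infty(M)$ and $m$ is
the Laplace transform of a finite measure, then
\begin{equation}\label{f: m0}
\langle m(\cL)g,H\rangle=m(0)\langle g,H\rangle\qquad\forall g\in L^1(M).
\end{equation}
Now (ii) follows from the Hahn--Banach theorem.
\end{proof}

\begin{definition}[\cite{MaMV}]
For $\gamma>0$, $\fX^\gamma(M)$ is the space $\cU^\gamma[\fh(M)]$, with norm
$\|\cU^\gamma g\|_{\fX^\gamma}:=\|g\|_{\fh}$.
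\end{definition}

\subsection{Compactly supported functions in $\fX^\gamma(M)$}
The obstruction to an atomic decomposition is the following estimate. It
exploits the fact that heat escapes to infinity at linear speed.

\begin{proposition}\label{p: tail}
Suppose that $\gamma>0$ is not an integer. There is a constant $C$ such that, if
$g$ is in $L^1(M)$ and $f=\cU^\gamma g$, then
\[
|\langle g,H\rangle|\le C\|H\|_\infty\,
\liminf_{R\to\infty}R^\gamma\|f\|_{L^1(M\setminus B_R)}
\qquad\forall H\in\cH^\infty(M).
\]
\end{proposition}

\begin{proof}
Set $u:=(\cI+\cL)^{-\gamma}g$. Let $Z$ be the closed span in $L^1(M)$ of the
functions $v-\cH_tv$, with $v$ in $L^1(M)$ and $t>0$, and let $\kappa$ be the
distance from $u$ to $Z$. The annihilator of $Z$ is $\cH^\infty(M)$. By duality
and \eqref{f: m0}, $\kappa$ is the maximum of
$\langle u,H\rangle=\langle g,H\rangle$ over the unit ball of $\cH^\infty(M)$.
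Fix a maximiser $H$. Given $\ep>0$, choose $v$ in $u+Z$ with
$\kappa\le\|v\|_1\le\kappa+\ep$, and note that $\langle v,H\rangle=\kappa$.

For $\phi$ in $L^1(0,\infty)$ put $T_R^\phi:=\int_0^\infty\phi(s)\cH_{Rs}\wrt s$.
The norm of $T_R^\phi(\cI-\cH_t)$ on $L^1(M)$ is at most
$\|\phi-\phi(\cdot-t/R)\|_1$. Hence
\begin{equation}\label{f: ergodic}
\lim_{R\to\infty}\|T_R^\phi(u-v)\|_1=0.
\end{equation}
Fix $\omega\ge0$ in $C_c^\infty(1,2)$ with integral $1$, let
$m=\lceil\gamma\rceil$, and define
\[
k(s):=\frac1{\Gamma(m-\gamma)}\int_0^s(s-r)^{m-\gamma-1}\omega^{(m)}(r)\wrt r.
\]
For $s>2$, integration by parts gives
$k(s)=\Gamma(-\gamma)^{-1}\int(s-r)^{-\gamma-1}\omega(r)\wrt r$. So $k$ is
integrable and, as $\gamma$ is not an integer, it is nonzero and of constant sign
on $(2,\infty)$. The Laplace transform of $k$ is $z^\gamma$ times that of
$\omega$. By the spectral theorem and the density of $L^1\cap L^2$ in $L^1$,
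\begin{equation}\label{f: Tk}
R^\gamma T_R^\omega f=T_R^ku.
\end{equation}

By \eqref{f: all t}, there is $a>1$ such that the sets $E_R:=M\setminus B_{aR}$
satisfy
\begin{equation}\label{f: upper}
\|\cH_t\psi\|_{L^1(E_R)}\le C\e^{-R}\|\psi\|_1+\|\psi\|_{L^1(M\setminus B_R)}
\qquad\forall\psi\in L^1(M)\quad\forall t\le2R.
\end{equation}
Let $\phi:=|k|\,\mathbf 1_{(2,\infty)}$. We apply \eqref{f: upper} to $f$, and
then to $u$ in order to discard the part of $k$ on $(0,2)$. Together with
\eqref{f: Tk} and \eqref{f: ergodic}, this yields
\[
\liminf_{R\to\infty}R^\gamma\|f\|_{L^1(M\setminus B_R)}
\ge\liminf_{R\to\infty}\|T_R^ku\|_{L^1(E_R)}
=\liminf_{R\to\infty}\|T_R^\phi v\|_{L^1(E_R)}.
\]
The function $T_R^\phi|v|-H\,T_R^\phi v$ is nonnegative, and its integral over
$M$ equals $\|\phi\|_1(\|v\|_1-\kappa)$. Hence
\[
\|T_R^\phi v\|_{L^1(E_R)}\ge\int_{E_R}H\,T_R^\phi v\wrt\mu
\ge\int_{E_R}T_R^\phi|v|\wrt\mu-\ep\|\phi\|_1.
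\]
Finally, $\|\cH_{Rs}\psi\|_{L^1(B_{aR})}\le\mu(B_{aR})^{1/2}\e^{-bRs}\|\psi\|_2$.
By (a), there is $a'>2$ such that this tends to $0$ as $R\to\infty$, for all
$s\ge a'$. By density the same holds for $\psi=|v|$. Since $\cH_t$ preserves
integrals,
\[
\liminf_{R\to\infty}\int_{E_R}T_R^\phi|v|\wrt\mu\ge\kappa\int_{a'}^\infty\phi(s)\wrt s.
\]
The last integral is positive and does not depend on $g$. Let $\ep\to0$.
\end{proof}

\begin{theorem}\label{t: no atoms}
Suppose that $\mathrm{Ric}\ge-K$, $b>0$ and $\gamma>0$. Let $\fX_c^\gamma(M)$ be
the space of compactly supported elements of $\fX^\gamma(M)$.
\begin{enumerate}
\item[(i)] If $\gamma$ is an integer, then $\fX_c^\gamma(M)$ is dense in
$\fX^\gamma(M)$.
\item[(ii)] Otherwise, the closure of $\fX_c^\gamma(M)$ is the proper subspace
$\cU^\gamma[\cH^\infty(M)^\perp]$. This subspace contains every $f$ in
$\fX^\gamma(M)$ with $\|f\|_{L^1(M\setminus B_R)}=o(R^{-\gamma})$.
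\end{enumerate}
\end{theorem}

\begin{proof}
Let $m=\lceil\gamma\rceil$. We claim that $V:=(\cI+\cL)^m[C_c^\infty(M)]$ is
dense in $\fh(M)$. Given $\psi$ in $C_c^\infty(M)$ and $t>0$, write
$\cH_t\psi=\sum_{j\ge0}\psi_j$, where
\[
\psi_j:=(4\pi t)^{-1/2}\int_{j\le|s|<j+1}\e^{-s^2/(4t)}\cos(s\sqrt\cL)\psi\wrt s.
\]
By finite propagation speed and elliptic regularity, $\psi_j$ is smooth and
supported in a ball $B_{j+C}$. By \eqref{f: cover} and (a),
$\|(\cI+\cL)^m\psi_j\|_{\fh}\le C\e^{Cj-j^2/(4t)}$, with $C$ depending on $\psi$.
Hence $\cH_t(\cI+\cL)^m\psi$ is in the closure of $V$. Integrating against
$t^{m-1}\e^{-t}\wrt t$, we see that so is $\psi$. The claim follows.

Now $\cU^\gamma\,\cU^{m-\gamma}(\cI+\cL)^m\psi=\cL^m\psi$ has compact support.
Thus $\cU^{-\gamma}[\fX_c^\gamma(M)]$ contains $\cU^{m-\gamma}[V]$. The closure
of the latter is $\fh(M)$ if $m=\gamma$, and is $\cH^\infty(M)^\perp$ otherwise,
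by Lemma~\ref{l: range}. This proves (i) and one inclusion in (ii). The rest
follows from Proposition~\ref{p: tail}.
\end{proof}

\begin{remark}
In (ii), $o(R^{-\gamma})$ cannot be replaced by $O(R^{-\gamma})$. Take $\psi$ in
$C_c^\infty(M)$ with nonzero integral. Then
$\cL^\gamma\psi=\cU^\gamma(\cI+\cL)^\gamma\psi$ is in $\fX^\gamma(M)$, but not in
$\cU^\gamma[\cH^\infty(M)^\perp]$. Off the support of $\psi$ it equals
$\Gamma(-\gamma)^{-1}\int_0^\infty s^{-\gamma-1}\cH_s\psi\wrt s$. By
\eqref{f: weighted} and \eqref{f: all t}, its norm in $L^1(M\setminus B_R)$ is
$O(R^{-\gamma})$.
\end{remark}

\section{The Riesz--Hardy space}\label{s: global}

We first give a meaning to $\cR f$ for integrable $f$. The argument for this in
\cite{MaMVV} relies on ultracontractivity, which may fail here. We use the
maximum principle instead.

\begin{lemma}\label{l: apriori}
On any complete manifold with $b>0$, the operator
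\[
\cL^{-1/2}=\pi^{-1/2}\int_0^\infty s^{-1/2}\cH_s\wrt s
\]
is continuous from $L^1(M)$ to $L^1_{\mathrm{loc}}(M)$. If also
$\mathrm{Ric}\ge-K$, then $\|\cL^{-1/2}f\|_{L^1(B_R)}\le CR\|f\|_1$ for $R\ge1$.
\end{lemma}

\begin{proof}
Let $B=B_R$ and $v:=\cL^{-1}\mathbf 1_B$. Then $\cL^{-1/2}\mathbf 1_B\le2+v$, so
by duality it suffices to bound $v$. The function $v$ is in $W^{1,2}(M)$, and
$\alpha:=\sup_Bv$ is finite by elliptic regularity. Testing
$\cL v=\mathbf 1_B$ against $(v-\alpha)_+$ shows that $v\le\alpha$ on $M$. If
$\mathrm{Ric}\ge-K$, then (a) and (b) give, for $x$ in $B$ and $s\ge1$,
\[
\cH_s\mathbf 1_B(x)\le\|h_1(x,\cdot)\|_2\,\e^{-b(s-1)}\mu(B)^{1/2}\le C\e^{CR-bs}.
\]
Since also $\cH_s\mathbf 1_B\le1$, we get $\alpha\le CR$.
\end{proof}

Thus, when $b>0$, $\cR f$ is a distribution for every $f$ in $L^1(M)$, and
\eqref{f: HR} defines a Banach space with norm $\|f\|_1+\|\cR f\|_1$.

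\begin{theorem}\label{t: global}
Suppose that $\mathrm{Ric}\ge-K$ and $b>0$. Then $\HR(M)=\fX^{1/2}(M)$, with
equivalent norms. In particular, compactly supported functions are not dense in
$\HR(M)$, so that $\HR(M)$ has no atomic decomposition.
\end{theorem}

\begin{proof}
Write $S:=(\cI+\cL)^{-1/2}$. The identity $\cL^{-1/2}\cU^{1/2}=S$ extends from
$L^1\cap L^2$ to $L^1$, by Lemma~\ref{l: apriori}. Hence
\begin{equation}\label{f: RU}
\cR\,\cU^{1/2}g=\cR_1g\qquad\forall g\in L^1(M).
\end{equation}
By Theorem~\ref{t: local}, $\fX^{1/2}(M)$ is continuously contained in $\HR(M)$.

Conversely, let $f$ be in $\HR(M)$ and $u:=\cL^{-1/2}f$. As in
\cite[Section~2]{MaMVV}, we apply (e) to $\chi u$, where $\chi$ is a
$1/R$-Lipschitz cutoff equal to $1$ on $B_R$ and to $0$ off $B_{2R}$. By
Lemma~\ref{l: apriori}, $\|\chi u\|_1\le C(\|\cR f\|_1+\|f\|_1)$. Letting
$R\to\infty$ gives the same bound for $\|u\|_1$. By Fubini's theorem,
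$\cU^{1/2}u=\cL^{-1/2}\cU^{1/2}f=Sf$. So the integrable function
$g:=\cU^{1/2}f+Su$ satisfies
\[
\cU^{1/2}g=\cU f+S^2f=f.
\]
By \eqref{f: RU} and Theorem~\ref{t: local}, $g$ is in $\fh(M)$ and
$\|g\|_{\fh}\le C(\|f\|_1+\|\cR f\|_1)$. The last assertion follows from
Theorem~\ref{t: no atoms}.
\end{proof}

\begin{remark}\label{r: gap}
By \eqref{f: RU}, Theorem~\ref{t: global} contains the estimate
$\|g\|_{\fh}\le C(\|\cU^{1/2}g\|_1+\|\cR_1g\|_1)$. This fails whenever $b=0$.
Indeed, Cheeger's inequality then provides $u_j\ge0$ in $C_c^\infty(M)$ with
$\|u_j\|_1=1$ and $\|\nabla u_j\|_1\to0$. Let $v_j:=\cH_1u_j$ and
$g_j:=(\cI+\cL)^{1/2}v_j$, so that $\|g_j\|_{\fh}\ge\|v_j\|_1=1$. By (c) and
\eqref{f: weighted}, $\|\nabla v_j\|_1+\|\cL v_j\|_1\to0$. Hence
$\cR_1g_j=\nabla v_j$ tends to $0$ in $L^1$. So does
$\cU^{1/2}g_j=\cL^{1/2}v_j$, because
$\|\cL^{1/2}v\|_1^2\le C\|v\|_1\|\cL v\|_1$.
\end{remark}

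\section{Lack of a Riesz characterisation under doubling and Poincar\'e}
\label{s: counter}

\begin{theorem}\label{t: counter}
The following hold.
\begin{enumerate}
\item[(i)] There is a complete doubling surface $\Sigma$, with bounded curvature
and positive injectivity radius, that satisfies the Poincar\'e inequality and has
the following property. Some $f$ in $L^1(\Sigma)\cap L^2(\Sigma)$ has $|\cR f|$
integrable, although $\sup_{t>0}|\cH_tf|$ is not integrable and $f$ is not in the
atomic Hardy space of Coifman and Weiss \cite{CW}.
\item[(ii)] There is a complete four-dimensional manifold $M$ with $b>0$, which
is locally doubling and satisfies the local Poincar\'e inequality, such that
$\HR(M)$ is not contained in $\fh(M)$.
\end{enumerate}
\end{theorem}

In the setting of (ii) the heat semigroup is still uniformly bounded on $\fh(M)$
\cite[Section~2 and Theorem~3.1]{MaMV}. Hence $\cU^{1/2}[\fh(M)]\subseteq\fh(M)$,
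and \eqref{f: main} fails.

\subsection{The surface $\Sigma$}
Let $\BT=\BR/\BZ$, and let $\BG$ be the direct sum of countably many copies of
$\BZ/2\BZ$, with generators $e_0,e_1,\dots$. The \emph{level} $\ell(j)$ of a
nonzero integer $j$ is the exponent of $3$ in $j$, and $\ell(0):=0$. Take one
\emph{sheet} $\BR\times\BT\times\{a\}$, with coordinates $(x,y)$, for each $a$ in
$\BG$. Cut every sheet along the slits $\{j\}\times[0,1/2]$, $j\in\BZ$. Glue the
left side of the slit at $j$ on the sheet $a$ to the right side of the slit at
$j$ on the sheet $a+e_{\ell(j)}$. The result is a connected Riemann surface
$\Sigma$, which covers the cylinder with simple branch points over the endpoints
of the slits.

Fix a function $\rho$ on the cylinder that is $1$-periodic in $x$ and has
integral $1$ over $[0,1]\times\BT$. We take $\rho$ smooth and positive away from
the endpoints of the slits, and equal to a constant multiple of $|z-z_0|^{-1}$
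near each endpoint $z_0$, where $z=x+iy$. The metric
$\met:=\rho\,(\mathrm dx^2+\mathrm dy^2)$ is smooth on $\Sigma$, as one sees in
the coordinate $\sqrt{z-z_0}$. Its measure is $\mu=\rho\mu_0$, where $\mu_0$ is
the flat measure. The function $x$ is harmonic, and $|\nabla x|^2=1/\rho$ is
bounded.

The maps $\sigma_k:a\mapsto a+e_k$ are commuting isometric involutions of
$\Sigma$. The function $w_k:=(-1)^{a_k}$ is odd under $\sigma_k$ and even under
the other involutions.

A \emph{cell} at $j$ is a component of $\{|x-j|\le1/2\}$. It meets two sheets, is
preserved by $\sigma_{\ell(j)}$, and has mass $2$ for both $\mu$ and $\mu_0$. All
cells have isometric neighbourhoods. Hence $\Sigma$ is complete, with bounded
curvature and positive injectivity radius. The Poincar\'e and trace inequalities
on a cell $Y$ give
\begin{equation}\label{f: cell}
\begin{gathered}
\|\psi-\psi_Y\|_{L^2(Y)}+\Big|\psi_Y-\int_\BT\psi(s^\pm,y,a)\wrt y\Big|
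\le C\|\nabla\psi\|_{L^2(Y)},\\
\Big|\int_Y\psi\wrt\mu-\int_Y\psi\wrt\mu_0\Big|\le C\|\nabla\psi\|_{L^1(Y)}.
\end{gathered}
\end{equation}
Here $\{s^\pm\}\times\BT\times\{a\}$ is any circle in $Y$, approached from one
side.

A \emph{box} over an open interval $I$ is a component $Q$ of $\{x\in I\}$. Its
sheets form a coset of the group $\BG_I$ generated by the $e_{\ell(j)}$ with
$j\in I$.

\begin{lemma}\label{l: geometry}
Let $D:=1+\log_32$. A box over an interval of length $L\ge1$ has diameter at most
$CL$ and measure $\asymp L^D$. Moreover $\mu(B_r(p))\asymp r^D$ for $r\ge1$, and
$\Sigma$ is doubling and satisfies the Poincar\'e inequality.
\end{lemma}

\begin{proof}
Every level $k$ with $3^{k+1}\le L-1$ occurs in $I$, and at most one integer in
$I$ has a level $k$ with $3^k\ge L$. So $\#\BG_I\asymp2^{\log_3L}$, which gives
the measure of $Q$. Any sheet of $Q$ can be reached from any other by crossing
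$I$ once, passing through or around each slit as needed. This gives the diameter.
Since $x$ is Lipschitz, for $r\ge1$ we have
$B_r(p)\subseteq Q\subseteq B_{Cr}(p)$ for a box $Q$ with $L\asymp r$ that is, up
to its boundary, a union of cells. Balls of bounded radius are controlled by
bounded geometry. The volume estimate and the doubling property follow.

Under doubling, the Poincar\'e inequality follows from its weak form, with a
dilated ball on the right \cite[Section~5.3]{SC}. So it suffices to show that
\[
\inf_{\alpha\in\BR}\int_Q|\psi-\alpha|^2\wrt\mu\le CL^2\int_Q|\nabla\psi|^2\wrt\mu
\]
for such a box. Both sides split orthogonally under the action of $\BG_I$. Thus
we may assume that $\psi$ is even or odd under each $\sigma_{\ell(j)}$, $j\in I$.
Let $Y_j$, $j\in I$, be the cells that meet a fixed sheet of $Q$. Every cell of
$Q$ is a translate of some $Y_j$ under $\BG_I$, so it is enough to prove the
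inequality on $\bigcup_jY_j$. If $\psi$ is odd under some $\sigma_{\ell(j)}$, then
$\psi_{Y_j}=0$. Otherwise we subtract a constant to make one of these means
vanish. By \eqref{f: cell},
$|\psi_{Y_j}-\psi_{Y_{j+1}}|\le C\|\nabla\psi\|_{L^2(Y_j\cup Y_{j+1})}$. Summing
along the chain gives
$\sum_j\|\psi\|_{L^2(Y_j)}^2\le CL^2\sum_j\|\nabla\psi\|_{L^2(Y_j)}^2$, as
required.
\end{proof}

\subsection{Approximate eigenvectors of the Riesz transform}
A \emph{profile} is a $3$-periodic function $\eta$ that vanishes on
$[0,1]\cup[2,3]$ and equals a finite sum $\sum_{j\ge1}a_j\sin(\pi j(s-1))$ on
$[1,2]$. Let $\eta^\sharp$ be the profile with coefficients $\pi ja_j$. For
$3$-periodic functions we write $\|\eta\|^2:=\frac13\int_0^3\eta^2$.

\begin{lemma}\label{l: profile}
There are profiles $\eta$ with $\|\eta'-\eta^\sharp\|\le2$ and $\|\eta^\sharp\|$
arbitrarily large.
\end{lemma}

\begin{proof}
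For $0<r<1$ write $[(1+rz)/(1-rz)]^{1/2}=1+\sum_{j\ge1}c_jz^j$. The $c_j$ are
real and decay exponentially. Let $\alpha(s)+i\beta(s)$ be the value at
$z=\e^{i\pi s}$, $0<s<1$. Its square has nonnegative real and imaginary parts, so
$0\le\beta\le\alpha$. Hence
\[
\int_0^1(\alpha-\beta)^2\le\int_0^1(\alpha^2-\beta^2)
=\int_0^1\mathrm{Re}\,\frac{1+r\e^{i\pi s}}{1-r\e^{i\pi s}}\wrt s=1.
\]
Thus $\alpha-1=\sum c_j\cos(\pi js)$ and $\beta=\sum c_j\sin(\pi js)$ are at
distance at most $2$ in $L^2(0,1)$. On the other hand,
\[
1+2\int_0^1\beta^2=1+\sum c_j^2
=\int_0^1\Big|\frac{1+r\e^{i\pi s}}{1-r\e^{i\pi s}}\Big|\wrt s\to\infty
\qquad\text{as }r\to1.
\]
Take $a_j=c_j/(\pi j)$ and truncate the series sufficiently far out.
\end{proof}

A \emph{triadic box of order $k$} is a box over an interval $(3^kj,3^k(j+1))$.
The levels that occur in such an interval are $0,\dots,k-1$. Hence $w_k$ is
constant on the box, which is preserved by $\sigma_0,\dots,\sigma_{k-1}$.

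For later use we allow complete metrics $\phi(x)^2\met$, with $\phi$ smooth and
positive. The $\sigma_k$ are still isometries.

\begin{lemma}\label{l: quasimode}
Let $\eta$ be a profile and $k\ge1$. Let $G$ be a compactly supported function,
constant on triadic boxes of order $k$ and even under $\sigma_k$. Suppose that
$\phi=1$ on the cells that meet the support of $G$. Then
\[
\big\|\cL^{1/2}\big[3^kGw_k\,\eta(x/3^k)\big]-Gw_k\,\eta^\sharp(x/3^k)\big\|_2
\le C_\eta\,3^{-k/2}\|G\|_2.
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $\eta(s)=\sin(\pi j(s-1))$ on $[1,2]$. Set
$\lambda:=\pi j3^{-k}$ and $E:=Gw_k\,\eta(x/3^k)$. The function $E$ is Lipschitz,
and $\|E\|_2+\lambda^{-1}\|\nabla E\|_2\le C\|G\|_2$. We claim that, for $\psi$ in
$C_c^\infty(\Sigma)$,
\begin{equation}\label{f: quasi}
\Big|\int(\nabla E\cdot\nabla\psi-\lambda^2E\psi)\wrt\mu\Big|
\le C_\eta\,3^{-k/2}\lambda\|G\|_2\,\big(\|\nabla\psi\|_2+\lambda\|\psi\|_2\big).
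\end{equation}
Since $E$ is odd under $\sigma_k$, we may assume that $\psi$ is odd too. By
conformal invariance,
$\int\nabla E\cdot\nabla\psi\wrt\mu=\int\partial_xE\,\partial_x\psi\wrt\mu_0$.

We integrate by parts in $x$ on each box over an interval
$(3^k(3i+1),3^k(3i+2))$, where $Gw_k$ is constant. The interior terms add up to
$\lambda^2\int E\psi\wrt\mu_0$. Each boundary circle contributes
$\pm\lambda G\int_\BT\psi\wrt y$. Such a circle lies in a cell $Y$ at an integer
of level $k$, and $\psi_Y=0$ because $\psi$ is odd. Each cell contains at most
four of these circles, and the sum of $G^2$ over all of them is at most
$2\cdot3^{-k}\|G\|_2^2$. By \eqref{f: cell}, the boundary terms add up to at most
$C\lambda3^{-k/2}\|G\|_2\|\nabla\psi\|_2$. Again by \eqref{f: cell},
\[
\lambda^2\Big|\int E\psi\wrt\mu_0-\int E\psi\wrt\mu\Big|
\le C\lambda^2\|\nabla(E\psi)\|_1
\le C\lambda^2\|G\|_2\big(\|\nabla\psi\|_2+\lambda\|\psi\|_2\big).
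\]
This proves \eqref{f: quasi}.

By duality,
$\|(\cL+\lambda^2)^{-1/2}(\cL-\lambda^2)E\|_2\le C_\eta3^{-k/2}\lambda\|G\|_2$.
Since $|\sqrt z-\lambda|\le|z-\lambda^2|(z+\lambda^2)^{-1/2}$ for $z\ge0$, the
same bound holds for $\|\cL^{1/2}E-\lambda E\|_2$. Multiply by $3^k$.
\end{proof}

\subsection{Riesz products}
Let $C_1$ be the constant in the diameter bound of Lemma~\ref{l: geometry},
increased by $1$. Choose $C_0\ge2$ so that $x$ varies by less than $C_0r$ on
every $\met$-ball of radius $C_1r$.

\begin{proposition}\label{p: product}
For every $T\ge1$ there are arbitrarily large powers $R$ of $3$ with the
following property. Let $Q$ be a box over $I=(jR,(j+1)R)$, and suppose that
$\phi(x)=1$ when $\mathrm{dist}(x,I)\le C_0R$. Then there are a Lipschitz
function $u$ and a function $F\ge0$, both supported in $\overline Q$, such that
\begin{enumerate}
\item[(i)] $\|\cL^{1/2}u-F\|_2\le2\mu(Q)^{1/2}$ and $\|F\|_2^2\le\e^T\mu(Q)$;
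\item[(ii)] $\|u\|_1\le R\mu(Q)$ and
$\|\nabla u\|_1+\|\cL^{1/2}u\|_1\le C\mu(Q)$;
\item[(iii)] $\int_QF^*\wrt\mu\ge cT\mu(Q)$, where
$F^*(p):=\sup_{r\le C_1R}F_{B_r(p)}$.
\end{enumerate}
The constants $C$ and $c$ do not depend on $T$, $R$, $Q$ or $\phi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l: profile}, there are a profile $\eta$, an integer $m$ and a
$3$-periodic function $\zeta$, constant on the intervals $(3^{-m}i,3^{-m}(i+1))$,
such that
\[
|\zeta-\eta^\sharp|\le1,\qquad\|\zeta-\eta'\|\le3,\qquad\|\zeta\|^2\ge9T\e^T.
\]
Choose $N$ so large that $\delta:=(T/N)^{1/2}\|\zeta\|^{-1}$ satisfies
$\delta\|\zeta\|_\infty\le1/2$ and $\delta\|\eta\|_\infty\le1$. For a large
integer $k$, set $k_i:=k+(N+1-i)(m+1)$, $1\le i\le N+1$, and $R:=3^{k_1+1}$.

For $0\le i\le N$, let $\cF_i$ be the partition of $Q$ into triadic boxes of
order $k_{i+1}+1$. Then $\cF_0=\{Q\}$, and $\mu$ and $\mu_0$ agree on the sets of
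$\cF_N$. The function $\xi_i:=w_{k_i}\zeta(x/3^{k_i})$ is constant on the sets of
$\cF_i$, because $k_{i+1}+1=k_i-m$. On each set of $\cF_{i-1}$ it is distributed
as $\pm\zeta$ on a period, with both signs equally likely. Thus the $\xi_i$ are
independent and symmetric on $Q$, and
\[
F_i:=\mathbf 1_Q\prod_{l=1}^i(1+\delta\xi_l)
\]
is a positive martingale with $\|F_i\|_2^2=(1+T/N)^i\mu(Q)\le\e^T\mu(Q)$. Define
\[
F:=F_N,\qquad u:=\sum_{i=1}^N\delta\,3^{k_i}F_{i-1}w_{k_i}\,\eta(x/3^{k_i}).
\]
For a $3$-periodic function $\theta$ write
$S\theta:=\sum_{i=1}^N\delta F_{i-1}w_{k_i}\theta(x/3^{k_i})$. Then
$S\zeta=F-\mathbf 1_Q$ and $S\eta'=\partial_xu$. The $i$th term of $S\theta$ is
odd under $\sigma_{k_i}$, while the preceding ones are even. So the terms are
orthogonal for both $\mu$ and $\mu_0$. As $N\delta^2\e^T\le1/9$, we get
\begin{equation}\label{f: orth}
\|S(\eta^\sharp-\zeta)\|_{L^2(\mu)}^2\le\mu(Q)/9,\qquad
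\|S(\eta'-\zeta)\|_{L^2(\mu_0)}^2\le\mu(Q).
\end{equation}

We prove (i). By Lemma~\ref{l: quasimode}, applied with $G=F_{i-1}$,
\[
\|\cL^{1/2}u-S\eta^\sharp\|_2\le C_\eta N\delta\,3^{-k/2}\e^{T/2}\mu(Q)^{1/2}.
\]
This is at most $\mu(Q)^{1/2}/2$ for all large $k$. By \eqref{f: orth},
$\|\cL^{1/2}u-F+\mathbf 1_Q\|_2\le\mu(Q)^{1/2}$, and (i) follows.

Next we prove (ii). Since $\|F_i\|_1=\mu(Q)$, we have
$\|u\|_1\le\sum_i3^{k_i}\mu(Q)\le R\mu(Q)$. The mean of $\rho^{1/2}$ with respect
to $\mu_0$ is at most $1$ on each set of $\cF_N$. So, by \eqref{f: orth} and the
Cauchy--Schwarz inequality,
\[
\|\nabla u\|_1=\int|\partial_xu|\,\rho^{1/2}\wrt\mu_0
\le\|F-\mathbf 1_Q\|_1+\mu(Q)\le3\mu(Q).
\]
Let $Q^*$ be the box over the concentric triple of $I$ that contains $Q$. Then
$\mu(Q^*)\le C\mu(Q)$, and (i) gives $\|\cL^{1/2}u\|_{L^1(Q^*)}\le C\mu(Q)$. Take
$\chi$ in $C_c^\infty(Q^*)$, depending only on $x$ there, with $0\le\chi\le1$,
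$\chi=1$ on $Q$ and $|\partial_x^2\chi|\le CR^{-2}$. Then
$|\cL\chi|\le CR^{-2}$. On $Q$ we therefore have
$\cH_s(1-\chi)\le1-\cH_s\chi\le C\min(1,s/R^2)$. From the formula
\begin{equation}\label{f: sqrt}
\cL^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-\cH_su)\,s^{-3/2}\wrt s
\end{equation}
we deduce that
\[
\|\cL^{1/2}u\|_{L^1(\Sigma\setminus Q^*)}
\le C\|u\|_1\int_0^\infty\min(1,s/R^2)\,s^{-3/2}\wrt s\le C\mu(Q).
\]

Finally we prove (iii), using the martingale form of the $L\log L$ theorem of
\cite{St1}. By independence, symmetry and the inequality
$(1+s)\log(1+s)+(1-s)\log(1-s)\ge s^2$,
\[
\int_QF\log F\wrt\mu\ge\tfrac12N\delta^2\|\zeta\|^2\mu(Q)=\tfrac12T\mu(Q).
\]
Let $\widehat F:=\max_iF_i$ and $\lambda\ge1$. The first value of the martingale
that exceeds $\lambda$ is at most $3\lambda/2$. Stopping there gives
$\int_{\{F>\lambda\}}F\wrt\mu\le\frac32\lambda\,\mu\{\widehat F>\lambda\}$. We
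integrate against $\mathrm d\lambda/\lambda$ and obtain
$\int_Q\widehat F\wrt\mu\ge T\mu(Q)/3$. Now $F_i(p)$ is the mean of $F$ over a box
containing $p$. By Lemma~\ref{l: geometry}, this box lies in a ball centred at
$p$, of comparable measure and of radius at most $C_1R$. Hence
$F^*\ge c\widehat F$ on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: counter}]
For $0<s\le\infty$ consider the maximal operator
\[
\cM_sf(p):=\sup_{r<s}\frac1{\mu(B_r(p))}
\Big|\int f(q)\,\big(1-d(p,q)/r\big)_+\wrt\mu(q)\Big|.
\]
On a locally doubling manifold $\cM_1$ is bounded on $L^2$, and, by the usual
estimate on atoms, from $\fh$ to $L^1$. On a doubling manifold the same holds for
$\cM_\infty$ and the Coifman--Weiss space. Suppose that a sublinear operator
$\cM$ is bounded on $L^2$ and satisfies $\cM F\ge cF^*$ on $Q$. Then parts (i)
and (iii) of Proposition~\ref{p: product} give
\begin{equation}\label{f: large}
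\|\cM\cL^{1/2}u\|_1\ge(cT-C)\mu(Q).
\end{equation}

First we prove (i), with the metric $\met$. By Lemma~\ref{l: geometry}, the heat
kernel satisfies two-sided Gaussian estimates \cite[Theorem~5.4.12]{SC}. The heat
maximal operator $\cH_*$ is bounded on $L^2$ \cite[Ch.~III]{St2}. Hence
\eqref{f: large} holds both for $\cM_\infty$ and for $\cH_*$. Let $X$ be the
Banach space of all $f$ in $L^1\cap L^2$ with $|\cR f|$ integrable, normed by
$\|f\|_1+\|f\|_2+\|\cR f\|_1$. If $R$ is so large that $\mu(Q)\ge\e^T$, then
$f=\cL^{1/2}u$ satisfies $\|f\|_X\le C\mu(Q)$, because $\cR f=\nabla u$. As $T$ is
arbitrary, the lower semicontinuous seminorms $\|\cM_\infty f\|_1$ and
$\|\cH_*f\|_1$ are unbounded on the unit ball of $X$. By Baire's theorem, each is
finite only on a proper subspace of $X$. Any $f$ outside these two subspaces has
the required properties.

Next we prove (ii). Choose $\phi\asymp(1+|x|)^{-1/2}$, constant on each interval
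$[4^j,2\cdot4^j]$, $j\ge1$. Let $\Sigma'$ be $\Sigma$ with the metric
$\phi(x)^2\met$. The function $(1+|x|)^{1/2}$ is Lipschitz on $\Sigma'$. Hence
$\Sigma'$ is complete, and $\phi\asymp\phi(x(p))$ on balls of bounded radius
centred at $p$, uniformly in $p$. On such balls the metric is uniformly
comparable to a constant multiple of $\met$. By Lemma~\ref{l: geometry},
$\Sigma'$ is locally doubling and satisfies the local Poincar\'e inequality. The
same is true of the product $M:=\Sigma'\times\mathbb H^2$ with the hyperbolic
plane, for which $b\ge1/4$.

Fix $T$, and then $R$. For $j$ large, we may choose $I$ whose
$C_0R$-neighbourhood lies in $[4^j,2\cdot4^j]$, and $\ep:=\phi(4^j)$ satisfies
$2C_1\ep R<1$. We apply Proposition~\ref{p: product} to the metric
$(\phi/\ep)^2\met$ and set $v:=\ep u$. After rescaling, we find that on $\Sigma'$
\[
\|v\|_1+\|\nabla v\|_1+\|\cL^{1/2}v\|_1\le C\mu(Q),\qquad
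\|\cM_1\cL^{1/2}v\|_1\ge(cT-C)\mu(Q).
\]
Fix $\psi$ in $C_c^\infty(\mathbb H^2)$ with integral $1$, and let
$f:=\cL_M^{1/2}(v\otimes\psi)$. By \eqref{f: sqrt},
\[
f=(\cL^{1/2}v)\otimes\psi
+\frac1{2\sqrt\pi}\int_0^\infty\cH_sv\otimes(\psi-\cH_s\psi)\,s^{-3/2}\wrt s.
\]
Since $\|\psi-\cH_s\psi\|_1\le C\min(s,1)$ and $\cR f=\nabla(v\otimes\psi)$, the
norm of $f$ in $\HR(M)$ is at most $C\mu(Q)$. Let $\Pi$ denote integration over
the factor $\mathbb H^2$. The formula above shows that $\Pi f=\cL^{1/2}v$. So the
lower semicontinuous seminorm $\|\cM_1\Pi f\|_1$ is unbounded on the unit ball of
$\HR(M)$, and is therefore infinite at some element of $\HR(M)$. On the other
hand, $\Pi$ maps atoms on $M$ to uniformly bounded multiples of atoms on
$\Sigma'$, by the Cauchy--Schwarz inequality and local doubling. Thus the
seminorm is finite on $\fh(M)$, and the proof is complete.
\end{proof}

\end{document}
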